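\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\act}[1]{\xrightarrow{#1}}
\newcommand{\wk}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\AEXP}{\mathrm{AEXP(poly)}}
\newcommand{\cf}[2]{\langle #1,#2\rangle}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Has}{\mathrm{Has}}
\newcommand{\Two}{\mathrm{Two}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Clash}{\mathrm{Clash}}
\newcommand{\rel}{\mathrm{rel}}

\title{Two Matching Bounds for PA against Finite-State Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
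Weak bisimilarity between a Process Algebra (PA) process and a finite-state process has been
known to be decidable since 1998. To our knowledge no elementary upper bound was known, and no
lower bound beyond P-hardness. We prove that the problem is complete for alternating exponential
time with polynomially many alternations. In particular it is NEXPTIME-hard and in EXPSPACE.
The lower bound holds for normed PA, and for every equivalence between branching and weak
bisimilarity.
\end{abstract}

\section{Introduction}

A basic task in verification is to compare an infinite-state implementation with a finite-state
specification while ignoring internal actions. For weak bisimilarity this task has been studied
on all the classical models of infinite-state processes (see the survey~\cite{KJ06} and the
overview~\cite{Srba}). Ku\v{c}era and Mayr solved it in polynomial time for Basic Process Algebra
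(BPA), which has sequential composition, and for normed Basic Parallel Processes (BPP), which have
parallel composition~\cite{KM02}. For pushdown processes it is PSPACE-complete~\cite{KM10}.

The class PA has both kinds of composition. Jan\v{c}ar, Ku\v{c}era and Mayr proved that weak
bisimilarity between PA and finite-state systems is decidable~\cite{JKM01}. They reduce it to
model checking the logic EF, whose known algorithms on PA are nonelementary~\cite{Mayr01,LS02}.
G\"oller and Lin showed that this cost is inherent in EF model checking on PA~\cite{GL12}. They
also showed that weak bisimilarity with finite-state systems is nonelementary for the larger class
of ground tree rewrite systems, and that \emph{strong} bisimilarity between PA and finite-state
systems is in coNEXPTIME~\cite{GL11}. For weak bisimilarity on PA we know of no elementary upper
bound, even in the normed case. The only lower bound we know is the P-hardness inherited from
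finite-state systems~\cite{BGS92}.

The obstacle to a lower bound is that in a positive instance all reachable processes fall into
polynomially many equivalence classes. A reduction has to store a lot of data and yet keep it
invisible. PA has no synchronization, so a control process can neither read the data directly nor
discard them.

We overcome this with the key idea of Yin, Huang and He~\cite{YHH17}. They encode data by
\emph{redundancy} with respect to a suffix, a notion due to Fu~\cite{Fu13}, and they read a bit by
asking whether a test variable is redundant. In their EXPTIME-hardness proof for branching
bisimilarity on normed BPA, the suffix varies and holds the data. We fix a finite-state suffix
and put the data in parallel with the test variable. Each of the two is redundant alone, and
their parallel composition is redundant exactly when the tested bit is $0$.

Let $\AEXP$ be the class of problems decided by alternating Turing machines in time
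$2^{\mathrm{poly}(n)}$ with $\mathrm{poly}(n)$ alternations. It contains NEXPTIME and coNEXPTIME
and is contained in EXPSPACE. We prove the following.
\begin{itemize}
\item Weak bisimilarity between normed PA and finite-state systems is $\AEXP$-hard. The reduction
  is from second-order Boolean logic.
\item The same reduction applies to branching bisimilarity and to every equivalence between the two.
\item Weak bisimilarity between arbitrary PA and finite-state systems is in $\AEXP$. The proof
  shows that processes of exponential size suffice in the bisimulation game.
\end{itemize}
Fig.~\ref{fig:results} places these results, shown in boldface, among the known ones.

\begin{figure}[htbp]
\centering
\begin{tabular}{|l||l|}
\hline
Model & Weak bisimilarity with a finite-state system\\ \hline\hline
BPA, normed BPP & P-complete~\cite{KM02,BGS92}\\ \hline
BPP & P-hard~\cite{BGS92}, in PSPACE~\cite{JKM01}\\ \hline
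Pushdown processes & PSPACE-complete~\cite{KM10}\\ \hline
Normed PA & \textbf{AEXP(poly)-complete}\\ \hline
PA & \textbf{AEXP(poly)-complete}\\ \hline
Ground tree rewrite systems & decidable, nonelementary~\cite{GL11}\\ \hline
\end{tabular}
\caption{Equivalence checking against finite-state systems}
\label{fig:results}
\end{figure}

Section~\ref{sec:pre} fixes notation, Section~\ref{sec:lower} proves the lower bound,
Section~\ref{sec:upper} proves the upper bound, and Section~\ref{sec:concl} lists what remains
open. Three auxiliary proofs are in the appendix.

\section{Preliminary}\label{sec:pre}

\subsection{Basic Definitions}

A PA system $\Delta$ has a finite set of \emph{variables}, a finite set $\mathcal A$ of
\emph{actions} containing the internal action $\tau$, and finitely many \emph{rules}
$X\act{\lambda}t$. Actions other than $\tau$ are \emph{visible}. \emph{Terms} are given by
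\[ t ::= \epsilon \mid X \mid t\parallel t \mid t\cdot t , \]
where $\epsilon$ is a unit for both operators and is always simplified away. The transitions are
generated by the rules as follows: if $t\act{\lambda}t'$, then
\[ t\parallel u\act{\lambda}t'\parallel u,\qquad u\parallel t\act{\lambda}u\parallel t',\qquad
   t\cdot u\act{\lambda}t'\cdot u . \]
Both operators are associative, and $\parallel$ is commutative, up to all the equivalences below.
An occurrence of a subterm is \emph{active} if it is not inside the right argument of a $\cdot$.
The system is \emph{normed} if every variable can reach $\epsilon$.

We write $\to$ for $\act{\tau}$ and $\Rightarrow$ for its reflexive transitive closure. A
\emph{mode} $\mu$ is a visible action $a$ or one of the symbols $\varepsilon$ and $*$. The relation
$\wk{a}$ is $\Rightarrow\act{a}\Rightarrow$, the relation $\wk{\varepsilon}$ is $\Rightarrow$, and
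$\wk{*}$ is reachability by arbitrary actions. A term $t$ is \emph{silent} if $t\Rightarrow\epsilon$.
A composite term is silent iff both its arguments are.

\begin{definition}
A symmetric relation $R$ is a \emph{weak bisimulation} if, whenever $sRt$ and $s\wk{\mu}s'$ with
$\mu\neq *$, there is $t\wk{\mu}t'$ with $s'Rt'$. It is a \emph{branching bisimulation} if, whenever
$sRt$ and $s\act{\lambda}s'$, either $\lambda=\tau$ and $s'Rt$, or there is
$t\Rightarrow t''\act{\lambda}t'$ with $sRt''$ and $s'Rt'$.
\end{definition}

The largest such relations are weak bisimilarity $\approx$ and branching bisimilarity $\simeq$,
and ${\simeq}\subseteq{\approx}$. We use the standard Computation Lemma~\cite{GW96}: if
$s\Rightarrow s'\R\Rightarrow s''$ and $s\approx s''$, then $s\approx s'$. For an equivalence
$\asymp$ we study the following problem.

\begin{center}\fbox{\parbox{.9\textwidth}{\textsc{Finite-State Equivalence Checking w.r.t.}~$\asymp$\\
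\emph{Instance:} A PA system $\Delta$, a term $t_0$, a finite transition system $\mathcal F$ and a
state $q_0$.\\ \emph{Question:} Does $t_0\asymp q_0$ hold?}}\end{center}

Termination is not observed. The variant that observes it reduces to ours by appending a variable
with a fresh action. In our lower bound the only stuck term is $\epsilon$, so both bounds hold for
that variant too.

\subsection{Approximants}

Let $\approx_0$ relate all pairs. Put $s\approx_{i+1}t$ if, for every mode $\mu\ne *$, each
$\wk{\mu}$-move of either side is matched by a $\wk{\mu}$-move of the other, with results related by
$\approx_i$. Define $\equiv_i$ on terms in the same way, but require in addition for
$s\equiv_{i+1}t$ that $s\wk{\mu}\epsilon$ iff $t\wk{\mu}\epsilon$ for every $\mu\neq*$. Both families
are decreasing chains of equivalences, and ${\equiv_i}\subseteq{\approx_i}$.

\begin{lemma}\label{lem:cong}
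\begin{enumerate}
\item $\approx_i$ is a congruence for $\parallel$, and $\equiv_i$ is a congruence for $\parallel$
  and $\cdot$.
\item If $s$ cannot reach $\epsilon$ with at most $i$ visible steps, then $s\cdot u\equiv_i s$.
\end{enumerate}
\end{lemma}

\begin{lemma}[\cite{JKM01}]\label{lem:jkm}
Let $\mathcal F$ have $k$ states. Then $t_0\approx q_0$ iff $t_0\approx_k q_0$ and every term reachable
from $t_0$ is related by $\approx_k$ to some state of $\mathcal F$.
\end{lemma}

\subsection{Redundant Terms}

Following~\cite{Fu13,YHH17}, call a term $t$ \emph{redundant} for $C$ if $t\cdot C\simeq C$. In normed
BPA a word is redundant iff each of its variables is, so redundancy is described by a set of
variables. In PA the parallel composition of two redundant terms need not be redundant.
Lemma~\ref{lem:bit} gives such an example, and the lower bound is built on it.

\section{AEXP(poly)-hardness of Equivalence Checking}\label{sec:lower}

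Second-order Boolean logic extends quantified Boolean formulas by quantifiers over Boolean
functions of arbitrary arity. Truth of its sentences is $\AEXP$-complete under polynomial-time
reductions~\cite{Luck16,HKLV16}. We may assume that a sentence has the form
\begin{equation}\label{eq:so}
\Phi=\mathsf Q_1f_1\cdots\mathsf Q_rf_r\ \exists x_1\cdots\exists x_s\ \theta .
\end{equation}
Here $\mathsf Q_i\in\{\exists,\forall\}$, each $f_i$ ranges over $\{0,1\}^n\to\{0,1\}$, the $x_j$ range
over $\{0,1\}$, and $s\ge n$. The formula $\theta$ is quantifier-free, in negation normal form, and
has atoms $x_j$ and $f_i(x_{j_1},\dots,x_{j_n})$. To obtain this form, take a prenex form and regard
its propositional variables as nullary functions. Then name the value of each subterm by a new
innermost existential variable, and pad all arities with a variable that is forced to be $0$.

\begin{proposition}\label{prop:lower}
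From $\Phi$ one can construct in polynomial time a normed PA system, a term $t_0$, a finite
transition system and a state $q_0$ such that
\[ \Phi\text{ is true}\iff t_0\simeq q_0\iff t_0\approx q_0 . \]
\end{proposition}

\begin{theorem}\label{thm:lower}
For every equivalence $\asymp$ with ${\simeq}\subseteq{\asymp}\subseteq{\approx}$, finite-state
equivalence checking w.r.t.\ $\asymp$ is $\AEXP$-hard on normed PA.
\end{theorem}

The theorem is immediate from the proposition, which occupies the rest of this section. In
Section~\ref{sec:repr} we store Boolean functions in silent terms and express $\Phi$ as a
predicate on such terms. In Section~\ref{sec:test} we evaluate predicates by processes that are
equivalent to finite-state ones. Section~\ref{sec:red} puts the two together.

\subsection{Boolean Function Representation}\label{sec:repr}

The set $\mathcal Z$ of \emph{memory variables} consists of
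\[ G_i,\ E_i,\ L_i,\ R_i,\ B_{i,l},\ B_{i,l}^b,\ X_j^b
   \qquad(1\le i\le r,\ 0\le l\le n,\ 1\le j\le s,\ b\in\{0,1\}). \]
Every $Z\in\mathcal Z$ has its own visible \emph{signal} $a_Z$. The rules are as follows.
\begin{center}
\begin{tabular}{|l|}\hline
$Z\to\epsilon$,\qquad $Z\act{a_Z}Z$\qquad$(Z\in\mathcal Z)$;\\
$G_i\to G_i\parallel\bigl((B_{i,0}\parallel\dots\parallel B_{i,n})\cdot E_i\bigr)$;\\
$B_{i,l}\to B_{i,l}^b$,\qquad $E_i\to L_i$,\qquad $E_i\to R_i$.\\ \hline
\end{tabular}
\end{center}
A \emph{memory} is a term over $\mathcal Z$. Every memory is silent, and its visible transitions are
loops.

A predicate $\psi$ on memories is \emph{monotone} if $m\to m'$ and $\psi(m')$ imply $\psi(m)$. The
constants are monotone. So is the predicate $\can(Z)$, which holds at $m$ if $m\Rightarrow m'$ for some
$m'$ in which $Z$ is active. Monotone predicates are closed under $\wedge$, $\vee$ and the two
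operations
\begin{align*}
\psi[Z](m) &\iff \psi(m\parallel Z),\\
(\psi\setminus\chi)(m) &\iff \psi(m')\text{ and not }\chi(m')\text{ for some }m\Rightarrow m' .
\end{align*}
The last one is the co-implication of dual intuitionistic logic. A \emph{circuit} is a description of
a predicate by these operations in which subexpressions may be shared.

An \emph{$i$-register} is a term reachable from $G_i$. It is a parallel composition of at most one
$G_i$, some copies of $L_i$ and $R_i$, and some \emph{records} $g\cdot E_i$. In a record, $g$ is a
parallel composition with at most one of $B_{i,l},B_{i,l}^0,B_{i,l}^1$ for each $l$. For an
$i$-register $t$ put
\[ \rel(t)=\{(b_0,\dots,b_n)\mid t\Rightarrow(B_{i,0}^{b_0}\parallel\dots\parallel B_{i,n}^{b_n})\cdot E_i\}. \]
This set can only shrink along transitions. We say that $t$ \emph{stores} $f$ if
$\rel(t)=\{(f(y),y)\mid y\in\{0,1\}^n\}$. Every $f$ is stored by some $i$-register, namely by one with
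a fully specified record for each $y$.

To read an entry we delete all records but one. Define
\begin{align*}
\Two_i&=(\can(L_i)\wedge\can(R_i))\setminus\can(E_i),\\
\Has_i^b(j_1,\dots,j_n)&=\Bigl(\can(B_{i,0}^b)\wedge\bigwedge_{l=1}^n\ \bigvee_{v\in\{0,1\}}
   \bigl(\can(B_{i,l}^v)\wedge\can(X_{j_l}^v)\bigr)\Bigr)\setminus\Two_i .
\end{align*}

\begin{lemma}\label{lem:has}
Let $m$ be a parallel composition of an $i$-register $t$, registers with other indices, and tokens
$X_j^{v_j}$. Suppose that there is at most one token for each $j$, and one for each of $j_1,\dots,j_n$.
Then $\Has_i^b(j_1,\dots,j_n)$ holds at $m$ iff $(b,v_{j_1},\dots,v_{j_n})\in\rel(t)$.
\end{lemma}
\begin{proof}
If the $i$-register is a single record, then $\Two_i$ fails, because at most one of $L_i,R_i$ is left
once $E_i$ is gone. If it contains $G_i$, or a record and a further component, then it reduces to
$L_i\parallel R_i$ and $\Two_i$ holds.

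If the tuple is in $\rel(t)$, reduce $t$ to the corresponding record and keep the tokens. This
witnesses $\Has_i^b$. Conversely, let $m\Rightarrow m'$ witness $\Has_i^b$. As $\can(B_{i,0}^b)$ holds
and $\Two_i$ fails, the $i$-register of $m'$ is a single record $g\cdot E_i$. Tokens can only
disappear, so for each $l\geq1$ the true disjunct is the one with $v=v_{j_l}$. Hence $g$ contains
$B_{i,l}$ or $B_{i,l}^{v_{j_l}}$, and likewise $B_{i,0}$ or $B_{i,0}^b$. So the record reduces to the
required one.
\end{proof}

\begin{lemma}\label{lem:circuit}
From $\Phi$ one can compute in polynomial time a circuit for a predicate $\Psi_0$ such that
$\Psi_0(\epsilon)$ holds iff $\Phi$ is true.
\end{lemma}
\begin{proof}
Put $\mathrm{Ex}_j\psi=\psi[X_j^0]\vee\psi[X_j^1]$ and $\mathrm{All}_j\psi=\psi[X_j^0]\wedge\psi[X_j^1]$.
Each costs three gates. Let
\begin{align*}
\Tot_i&=\mathrm{All}_1\cdots\mathrm{All}_n\bigl(\Has_i^0(1,\dots,n)\vee\Has_i^1(1,\dots,n)\bigr),\\
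\Clash_i&=\mathrm{Ex}_1\cdots\mathrm{Ex}_n\bigl(\Has_i^0(1,\dots,n)\wedge\Has_i^1(1,\dots,n)\bigr),
\end{align*}
and $\Tot_{\le i}=\Tot_1\wedge\dots\wedge\Tot_i$. Consider a memory without tokens. By
Lemma~\ref{lem:has}, $\Tot_i$ says that the $i$-register gives every argument at least one value, and
$\Clash_i$ says that it gives some argument both values.

Say that $m$ \emph{stores} $f_1,\dots,f_i$ if $m=t_1\parallel\dots\parallel t_i$, where $t_j$ is a
$j$-register storing $f_j$. Since $\rel$ only shrinks, we have the following two facts for such an $m$.
\begin{enumerate}
\item[(a)] If $m\Rightarrow m'$ and $\Tot_{\le i}(m')$, then $m'$ stores the same functions. Also
  $\Tot_{\le i}(m)$ holds.
\item[(b)] If $m\parallel G_{i+1}\Rightarrow m'$ and $m'$ satisfies $\Tot_{\le i+1}$ but not
  $\Clash_{i+1}$, then $m'$ stores $f_1,\dots,f_i,f$ for some $f$. Every $f$ arises in this way.
\end{enumerate}
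Obtain $\hat\theta$ from $\theta$ by replacing $x_j$ and $\neg x_j$ with $\can(X_j^1)$ and $\can(X_j^0)$,
and the positive and negative literals of $f_i$ with $\Has_i^1$ and $\Has_i^0$. Put
$\Psi_r=\mathrm{Ex}_1\cdots\mathrm{Ex}_s\hat\theta$ and
\[
\Psi_{i-1}=\begin{cases}
\bigl((\Tot_{\le i}\wedge\Psi_i)\setminus\Clash_i\bigr)[G_i] & \text{if }\mathsf Q_i=\exists,\\[2pt]
\Tot_{\le i-1}\setminus\Bigl(\bigl(\Tot_{\le i}\setminus(\Psi_i\vee\Clash_i)\bigr)[G_i]\Bigr)
 & \text{if }\mathsf Q_i=\forall.
\end{cases}
\]
We claim that if $m$ stores $f_1,\dots,f_i$, then $\Psi_i(m)$ holds iff these functions satisfy the
part of \eqref{eq:so} after $\mathsf Q_if_i$. For $i=r$ this is Lemma~\ref{lem:has}. The step for
$\exists$ follows from (b). For $\forall$, by (b) the right operand says that some $f_i$ falsifies the
rest of the sentence, and by (a) the whole predicate says that there is no such $f_i$. The case $i=0$
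is the lemma.
\end{proof}

\subsection{Predicate Evaluation}\label{sec:test}

We now add control variables to the PA system and build the finite system $\mathcal F$ alongside.
States of $\mathcal F$ are written in sans serif. \emph{Every new variable and state has a loop for
every signal}, with the following exceptions: $N_Z$ and $\st n_Z^0$ lack the loop $a_Z$, and $\st{nil}$
has no transitions. The loops are not displayed. We begin with the suffix $C$ and the bit test, where
$Z$ ranges over $\mathcal Z$.
\begin{center}
\begin{tabular}{|l|l|}\hline
PA rules & Transitions of $\mathcal F$\\ \hline
$C\act{b}N_Z\cdot C$,\quad $C\act{d}\epsilon$ & $\st s\act{b}\st n_Z^0$,\quad $\st s\act{d}\st{nil}$\\
$N_Z\act{c}\epsilon$ & $\st n_Z^0\act{c}\st s$,\quad $\st n_Z^1\act{c}\st s$,\quad $\st n_Z^1\to\st n_Z^0$\\
$I_Z\act{b}N_Z$,\quad $I_Z\to\epsilon$ & $\st t_Z\act{b}\st n_Z^1$,\quad $\st t_Z\to\st s$\\ \hline
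\end{tabular}
\end{center}
For a term $\kappa$ and a memory $m$ we write $\cf{\kappa}{m}$ for $(\kappa\parallel m)\cdot C$.

\begin{lemma}[Bit Test]\label{lem:bit}
Let $m$ be a memory. Then $\cf{\epsilon}{m}\simeq\st s$. Moreover $\cf{I_Z}{m}\simeq\st t_Z$ if $\can(Z)$
holds at $m$, and $\cf{I_Z}{m}\simeq\st s$ otherwise. Finally, $\st t_Z\not\approx\st s$.
\end{lemma}

Thus $m$ and $I_Z$ are both redundant for $C$, while $I_Z\parallel m$ is redundant iff $m$ cannot
activate $Z$. A negative answer is equivalent to the bare suffix, so it reveals neither the memory
nor the question.

\begin{proof}
Relate $\epsilon$ to $\st{nil}$ and $\cf{\epsilon}{m}$ to $\st s$. If $\can(Z)$ holds at $m$, relate
$\cf{N_Z}{m}$ to $\st n_Z^1$ and $\cf{I_Z}{m}$ to $\st t_Z$. Otherwise relate them to $\st n_Z^0$ and
$\st s$. We check that the symmetric closure is a branching bisimulation.

An internal step of the memory either keeps the related state or makes $\can(Z)$ false. The latter is
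matched by $\st n_Z^1\to\st n_Z^0$ or $\st t_Z\to\st s$. Signals are matched by loops, since $a_Z$ is not
enabled in $m$ when $\can(Z)$ fails. The step $I_Z\to\epsilon$ is matched by $\st t_Z\to\st s$ or by
staying in $\st s$. The remaining rules of $C$, $N_Z$ and $I_Z$ are matched by the transitions with the
same action. In particular $I_Z\act{b}N_Z$ is matched by $\st s\act{b}\st n_Z^0$ when $\can(Z)$ fails.

Conversely, a term related to $\st s$ reaches $C$ internally, and $C$ matches all transitions of $\st s$.
The loop $a_Z$ of $\st n_Z^1$ is matched after activating $Z$. The step $\st n_Z^1\to\st n_Z^0$ is matched
by erasing the memory until $\can(Z)$ first fails. All other transitions are matched directly by rules
of $N_Z$ and $I_Z$.

After $b$, the state $\st t_Z$ can perform every signal. The weak $b$-successors of $\st s$ are the
states $\st n_Y^0$, and each of them lacks a signal. So $\st t_Z\not\approx\st s$.
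\end{proof}

\begin{definition}
Let $\st f,\st t$ be states with $\st t\to\st f$ and $\st t\not\approx\st f$. A term $\kappa$ \emph{tests} a
monotone predicate $\psi$ in $(\st f,\st t)$ if, for every memory $m$, we have $\cf{\kappa}{m}\simeq\st t$
when $\psi(m)$ holds and $\cf{\kappa}{m}\simeq\st f$ otherwise. A \emph{sort} is such a pair of states
together with testers $\bot$ and $\top$ for the two constant predicates.
\end{definition}

If $\kappa$ tests $\psi$, then $\kappa\parallel Z$ tests $\psi[Z]$. By Lemma~\ref{lem:bit}, $(\st s,\st t_Z)$
is a sort with $\bot=\epsilon$ and $\top=I_Z\parallel Z$, and $I_Z$ tests $\can(Z)$ in it. By the
Computation Lemma, every sort has the following property:
\begin{equation}\label{eq:sep}
\st f\Rightarrow q\quad\text{implies}\quad q\not\approx\st t .
\end{equation}

The next two gadgets use the constant testers to offer unconditionally the moves that should carry no
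information. This is in the spirit of Defender's Forcing~\cite{JS08}. In both proofs we assign a state
to each term $\cf{K}{m}$, where $K$ is a new variable. We then check that the symmetric closure of this
assignment, together with $\simeq$, is a branching bisimulation. Signals are loops on both sides, so we
omit them.

\begin{lemma}\label{lem:and}
Given two sorts $(\st f_1,\st t_1)$ and $(\st f_2,\st t_2)$, one can add six states and obtain a sort
with the following property. Let $\Pi$ be a set of pairs $(\kappa_1,\kappa_2)$, where $\kappa_i$ tests a
predicate $\psi_{\kappa_i}$ in the $i$-th sort. Then
$\bigvee_{(\kappa_1,\kappa_2)\in\Pi}(\psi_{\kappa_1}\wedge\psi_{\kappa_2})$ is tested in the new sort, using
$O(|\Pi|+1)$ new variables.
\end{lemma}
\begin{proof}
Add states $\st v_x$ for $x=(x_1,x_2)\in\{0,1\}^2$. The state $\st v_x$ has an $e_i$-transition to
$\st t_i$ if $x_i=1$, and to $\st f_i$ otherwise. Also $\st v_x\to\st v_{x'}$ whenever $x'<x$ in the
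componentwise order. Add states $\st f$ and $\st t$ with $\st t\to\st f$, with $\st t\act{e}\st v_x$ for all
$x$, and with $\st f\act{e}\st v_x$ for $x\ne(1,1)$. The new rules are as follows.
\begin{center}
\begin{tabular}{|l|}\hline
$P(\kappa_1,\kappa_2)\act{e_i}\kappa_i$\quad$(i=1,2)$;\\
$P(\kappa_1,\kappa_2)\to P'$\quad for $P'\in\{P(\bot,\kappa_2),P(\kappa_1,\bot),P(\bot,\bot)\}$;\\
$K(\Pi)\act{e}P(\pi)$\quad for $\pi\in\Pi\cup\{(\bot,\bot),(\bot,\top),(\top,\bot)\}$;\\
$K(\Pi)\to K(\emptyset)$.\\ \hline
\end{tabular}
\end{center}
Assign to $\cf{P(\kappa_1,\kappa_2)}{m}$ the state $\st v_x$, where $x$ is the pair of truth values at $m$.
Memory steps and internal rules keep or lower $x$. Each $x'<x$ is reached by one internal rule. The
$e_i$-transitions match by the assumption on $\kappa_i$.

Assign to $\cf{K(\Pi)}{m}$ the state $\st t$ or $\st f$ according to the truth of the disjunction. Internal
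steps keep the state or change $\st t$ to $\st f$, and the last rule matches $\st t\to\st f$. The
$e$-successors always include terms assigned to each $\st v_x$ with $x\neq(1,1)$. They include one
assigned to $\st v_{(1,1)}$ iff the disjunction holds. So $K(\Pi)$ is the required tester. The new
constants are $K(\emptyset)$ and $K(\{(\top,\top)\})$.

If $x_i=0$, then by \eqref{eq:sep} the state $\st v_x$ cannot match $\st v_{(1,1)}\act{e_i}\st t_i$. Hence no
weak $e$-successor of $\st f$ is weakly bisimilar to $\st v_{(1,1)}$, and $\st t\not\approx\st f$.
\end{proof}

\begin{lemma}\label{lem:diff}
Given a sort $(\st f_1,\st t_1)$, one can add four states and obtain a sort with the following property.
If $\kappa$ and $\kappa'$ test $\psi$ and $\chi$ in the given sort, and $\chi$ implies $\psi$, then
$\psi\setminus\chi$ is tested in the new sort, using $O(1)$ new variables.
\end{lemma}
\begin{proof}
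The successors of the new states and variables are given in the following table.
\begin{center}
\begin{tabular}{|c||c|c|l|}\hline
 & $e_1$ & $e_2$ & $\tau$\\ \hline\hline
$\st w_0$ & $\st f_1$ & $\st f_1$ & \\
$\st w_1$ & $\st t_1$ & $\st f_1$ & $\st w_0$\\
$\st f$ & $\st t_1$ & $\st t_1$ & $\st w_0$\\
$\st t$ & $\st t_1$ & $\st t_1$ & $\st w_0,\ \st w_1,\ \st f$\\ \hline
$D(\kappa,\kappa')$ & $\kappa$ & $\kappa'$ & $D(\kappa',\kappa'),\ D(\bot,\bot)$\\
$H(\kappa,\kappa')$ & $\top$ & $\top$ & $D(\kappa,\kappa'),\ D(\top,\top),\ D(\bot,\bot)$\\ \hline
\end{tabular}
\end{center}
Assign to $\cf{D(\kappa,\kappa')}{m}$ the state $\st w_0$ if $\psi$ fails at $m$, and $\st w_1$ if $\psi$ holds
and $\chi$ fails. If $\chi$ holds, assign $\st t$ or $\st f$ according to the truth of $\psi\setminus\chi$. In
particular $D(\bot,\bot)$ always gets $\st w_0$ and $D(\top,\top)$ always gets $\st f$, while
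$D(\kappa',\kappa')$ gets $\st f$ or $\st w_0$ according to $\chi$.

The visible transitions match. A memory step keeps the state or follows an internal transition of the
table. Indeed all three predicates are monotone, and a step from $\st f$ to $\st w_1$ would witness
$\psi\setminus\chi$. The two internal rules of $D$ also keep the state or follow the table, and they
realize every internal transition except $\st t\to\st w_1$. To match that one, follow a path
$m\Rightarrow m'$ that witnesses $\psi\setminus\chi$ until $\chi$ first fails. The state is $\st t$ before this
point and $\st w_1$ at it.

Assign to $\cf{H(\kappa,\kappa')}{m}$ the state $\st t$ or $\st f$ according to the truth of
$\psi\setminus\chi$. The visible transitions match, and memory steps keep the state or change $\st t$ to
$\st f$. The rule leading to $D(\kappa,\kappa')$ gives $\st t$ or $\st w_1$ in the true case, and $\st f$ or
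$\st w_0$ in the false case. The other two internal rules realize the transitions to $\st f$ and $\st w_0$.
To match $\st t\to\st w_1$, move the memory to a witness of $\psi\setminus\chi$, which keeps the state $\st t$,
and then pass to $D(\kappa,\kappa')$. So $H(\kappa,\kappa')$ is the required tester. The new constants are
$H(\bot,\bot)$ and $H(\top,\bot)$.

By \eqref{eq:sep}, the action $e_1$ separates $\st w_1$ from $\st w_0$, and $e_2$ separates $\st w_1$ from
$\st f$. Hence $\st f$ cannot match $\st t\to\st w_1$.
\end{proof}

\subsection{The Reduction}\label{sec:red}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We maintain one sort and a list of predicates that have testers in it. Whenever we pass to a new sort
we carry the whole list along. This is possible because $\psi=\psi\wedge\mathit{true}$ and, for monotone
$\psi$, also $\psi=\psi\setminus\mathit{false}$.

Start with the sort $(\st s,\st t_Z)$ of one memory variable. For each further $Z$, apply
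Lemma~\ref{lem:and} to the current sort and $(\st s,\st t_Z)$. The pair $(\top,I_Z)$ adds $\can(Z)$ to the
list. Next process the gates of the circuit of Lemma~\ref{lem:circuit} in topological order. A gate
$\psi[Z]$ needs no new sort. For $\wedge$ and $\vee$, apply Lemma~\ref{lem:and} to two copies of the current
sort. For $\psi\setminus\chi$, first add $\psi\vee\chi$ and then apply Lemma~\ref{lem:diff}, using
$\psi\setminus\chi=(\psi\vee\chi)\setminus\chi$.

There are polynomially many stages, and each adds polynomially many rules of polynomial size. The
system is normed: the memory variables and $C,N_Z,I_Z$ have rules to $\epsilon$, each $K(\Pi)$ has a rule to
a variable $P(\pi)$, and every other variable has a rule to a tester of an earlier sort.

At the end some $\kappa$ tests $\Psi_0$ in a sort $(\st f,\st t)$. Put $t_0=\cf{\kappa}{\epsilon}$ and
$q_0=\st t$. If $\Phi$ is true, then $t_0\simeq q_0$. Otherwise $t_0\simeq\st f$, and so
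$t_0\not\approx q_0$.
\end{proof}

\section{AEXP(poly) Upper Bound for Equivalence Checking}\label{sec:upper}

Fix an instance $\Delta,t_0,\mathcal F,q_0$, and let $k$ be the number of states of $\mathcal F$. In this
section \emph{reachable} means reachable from $t_0$. Let $\mathcal S$ be the set of nonempty subterms of
$t_0$ and of the rules. Put
\[ p=2|\mathcal S|,\qquad h=k+1,\qquad N=2^{k|\mathcal A|}. \]
We view a term as the tree of its active subterms. Its leaves are variables, $s\parallel s'$ is a binary
node, and $s\cdot u$ is a unary node with \emph{guard} $u$. All guards of reachable terms lie in
$\mathcal S$. The \emph{size} $|t|$ is the number of nodes.

Call a level $i\le k$ \emph{tame} if $\approx_i$ has at most $N$ classes on the reachable terms. Every level
below a tame level is tame.

\begin{proposition}\label{prop:small}
There is a number $c$, at most exponential in the size of the instance and computable from it in
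polynomial time, with the following property. If $i$ is tame, $t$ is reachable and $t\wk{\mu}t'$, then
there is $t\wk{\mu}t''$ with $t''\approx_i t'$ and $|t''|\le c(|t|+1)$.
\end{proposition}

\begin{theorem}\label{thm:upper}
Finite-state equivalence checking w.r.t.\ $\approx$ on PA is in $\AEXP$.
\end{theorem}

Together with Theorem~\ref{thm:lower} this gives our main result.

\begin{corollary}
Weak bisimilarity between PA processes and finite-state processes is $\AEXP$-complete, and remains so for
normed PA.
\end{corollary}

We shrink $t'$ in three steps. Section~\ref{sec:block} bounds the number of its parts that cannot vanish
silently. Section~\ref{sec:leaves} bounds the number of its leaves, and Section~\ref{sec:chains} bounds
its chains of guards. Section~\ref{sec:alg} gives the algorithm.

\subsection{Derivations}

We describe the successors of $t$ by a regular tree grammar, as Lugiez and Schnoebelen do~\cite{LS02}. A
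nonterminal is a pair $[s,\mu]$ of a term and a mode. It is \emph{old} if $s$ is a node of $t$, and
\emph{new} if $s$ is taken from $\mathcal S$. We keep the two kinds disjoint. Write $\mu=\mu_1+\mu_2$ in
the cases $\varepsilon=\varepsilon+\varepsilon$, $a=a+\varepsilon=\varepsilon+a$ and $*=*+*$. The productions
are as follows, where $\mu=\mu_1+\mu_2$.
\begin{center}
\begin{tabular}{|lll|}\hline
1. & $[X,\mu]\rightsquigarrow X$ & if $\mu\in\{\varepsilon,*\}$\\
2. & $[s_1\parallel s_2,\mu]\rightsquigarrow[s_1,\mu_1]\parallel[s_2,\mu_2]$ & \\
3. & $[s\cdot u,\mu]\rightsquigarrow[s,\mu]\cdot u$ & \\
4. & $[s_1\parallel s_2,\mu]\rightsquigarrow[s_1,\mu_1]$ & if $s_2\wk{\mu_2}\epsilon$, and symmetrically\\
5. & $[s\cdot u,\mu]\rightsquigarrow[u,\mu_2]$ & if $s\wk{\mu_1}\epsilon$\\
6. & $[X,\mu]\rightsquigarrow[u,\mu_2]$ & if $X\act{\lambda}u\neq\epsilon$ is a rule whose step has mode $\mu_1$\\ \hline
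\end{tabular}
\end{center}
Here a $\tau$-step has mode $\varepsilon$, an $a$-step has mode $a$, and every step has mode $*$. The
right-hand sides of 5 and 6 are new. The other productions preserve the kind.

The two arguments of $\parallel$ move independently, and a guard starts only when the term before it has
become $\epsilon$. So by induction $[s,\mu]$ generates exactly the nonempty $s'$ with $s\wk{\mu}s'$. The side
conditions are computed by a polynomial-time fixed point. Hence $t\wk{\mu}t'$ can be decided in time
polynomial in $|t|$, $|t'|$ and the size of the instance.

Fix a derivation of $t'$ from $[t,\mu]$. Each node of $t'$ arises from a sequence of productions 4--6
followed by one of 1--3. The first nonterminal in this sequence is the \emph{entry} of the node, and the
last is its \emph{label}. A node is old or new according to its label. There are at most $|t|$ old nodes
and at most $p$ distinct new labels, and all descendants of a new node are new.

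\subsection{Bounding the Blockers}\label{sec:block}

A \emph{blocker} of $t$ is a lowest node whose subterm is not silent. Let $w(t)$ be the number of
blockers. They are pairwise disjoint, so $t$ needs at least $w(t)$ visible steps to reach $\epsilon$. A node
is \emph{heavy} if its subterm has at least $h$ blockers, and \emph{light} otherwise. The child of a heavy
unary node is heavy, and by Lemma~\ref{lem:cong}(2) the guard of such a node cannot be observed in $k$
rounds. This permits a pumping argument of the kind used for Parikh's theorem.

Put $c_1=N^2(p+5)\,2^{p+1}h$.

\begin{lemma}\label{lem:width}
If $i$ is tame, $t$ is reachable and $t\wk{\mu}t'$, then there is $t\wk{\mu}t''$ with $t''\approx_it'$ and
$w(t'')\le c_1(w(t)+1)$.
\end{lemma}
\begin{proof}
Assume that $t'$ has the least size among the $\wk{\mu}$-successors of $t$ in its $\approx_i$-class, and that
$t'\neq\epsilon$. Fix a derivation of $t'$. Call a node \emph{essential} if its entry is an old pair
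$[s,\mu']$ in which $s$ is not silent or $\mu'$ is a visible action. Ancestors of essential nodes are
essential. Incomparable essential nodes come from disjoint subterms of $t$, so any set of pairwise
incomparable essential nodes has at most $w(t)+1$ elements.

A \emph{cut} is a pair $(\nu,\nu')$, where $\nu'$ is a heavy proper descendant of $\nu$, such that
\begin{itemize}
\item $\nu$ and $\nu'$ have the same label, or
\item $\nu$ is an old binary node, $\nu'$ is a child of $\nu$, and the other child is not essential.
\end{itemize}
To \emph{perform} the cut is to replace the subterm at $\nu$ by the subterm at $\nu'$. The label of $\nu$
generates everything that the label of $\nu'$ generates; in the second case this is by production 4. Call
cuts \emph{independent} if they lie in pairwise disjoint subtrees, or one after another on a single path.
Performing any set of independent cuts yields again a $\wk{\mu}$-successor of $t$.

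\smallskip\noindent\emph{Claim: there are no $N$ independent cuts.}
Suppose that $(\nu_j,\nu_j')$, $1\le j\le N$, are independent. Let $u_j$ be the parallel composition of the
subterms that hang off the path from $\nu_j$ to $\nu'_j$. For $J\subseteq\{1,\dots,N\}$ let $t_J$ be obtained
by performing the cuts outside $J$. Call $\nu_j'$ an \emph{anchor} if no cut of the family lies in its
subtree. Anchors are present unchanged in every $t_J$, so all their ancestors are heavy there. Remove the
guards above the anchors from the root downwards, using Lemma~\ref{lem:cong}. This gives
\[ t_J\ \approx_i\ u\parallel\big\|_{j\in J}\,u_j \]
for a term $u$ that does not depend on $J$. The $N+1$ terms $t_{\{1,\dots,j\}}$, $0\le j\le N$, are reachable.
Since $i$ is tame, two of them are related by $\approx_i$, say for $j<j'$. Composing both in parallel with
$u_{j'+1},\dots,u_N$ gives $t'\approx_i t_J$ for $J=\{1,\dots,j\}\cup\{j'+1,\dots,N\}$. This term is smaller
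than $t'$, a contradiction.

\smallskip
Let $\mathcal K$ be the set of heavy nodes that are essential or have a cut in their subtree. It is closed
under ancestors. By the claim it has at most $N+w(t)$ lowest elements, so it is covered by that many paths
from the root. Blockers are light, so they lie in the maximal subtrees outside $\mathcal K$.

Each such subtree has at most $2^{p+1}h$ blockers. This is clear if its root is light. Otherwise it contains
no essential node and no cut. Then no old binary node in it has a heavy child, and no label repeats on a
path of heavy nodes. So every path in it has at most $p+1$ heavy binary nodes, which gives the bound.

It remains to count these subtrees. If $\mathcal K$ is empty there is one. Otherwise at most two hang from each
lowest element of $\mathcal K$, and at most $w(t)+1$ have an essential root. Every other one has an inessential
root whose sibling is in $\mathcal K$, and we charge it to a covering path through that sibling. If its parent
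is old, the parent and the sibling form a cut, so this happens fewer than $N$ times on one path. Among any
$p+1$ new parents on one path two have the same label and form a cut, so there are fewer than $N(p+1)$ new
parents on the path. The total is at most
\[ (N+w(t))\bigl(N(p+2)+2\bigr)+w(t)+1\ \le\ N^2(p+5)(w(t)+1). \qedhere \]
\end{proof}

\subsection{Bounding the Leaves}\label{sec:leaves}

A set $S$ of leaves of $t$ is \emph{admissible} if it contains a leaf from the subterm of every blocker. For
such an $S$, let $t|S$ be obtained by deleting all maximal subterms that have no leaf in $S$. The deleted
subterms are silent, and each is the whole term or a child of a binary node. Therefore
\begin{equation}\label{eq:prune}
t\Rightarrow t|S'\Rightarrow t|S\qquad\text{whenever }S\subseteq S'.
\end{equation}

Put $c_2=3c_1N|\mathcal A|$.

\begin{lemma}\label{lem:leaves}
If $i$ is tame and $t$ is reachable, then there is an admissible $S$ with $t|S\approx_it$ and
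$|S|\le c_2^{\,i}(w(t)+1)$.
\end{lemma}
\begin{proof}
We use induction on $i$. For $i=0$ take one leaf for each blocker.

Let $i>0$. Consider a mode $\mu\ne*$ and a $\approx_{i-1}$-class that contains a $\wk{\mu}$-successor of $t$.
There are at most $N|\mathcal A|$ such pairs. By Lemma~\ref{lem:width} the class contains a successor $t'$ with
$w(t')+1\le2c_1(w(t)+1)$. Pruning $t'$ by the induction hypothesis gives a successor $t''$ in the class with at
most $2c_1c_2^{\,i-1}(w(t)+1)$ leaves.

Fix a run from $t$ to $t''$. Each leaf of $t''$ descends from a leaf of $t$ or from a guard of $t$. So does the
variable that performs the visible step, if there is one. In each case select that leaf, or some leaf below
that guard. Select also one leaf for each blocker. This gives an admissible set $S'$ with
$|S'|\le3c_1c_2^{\,i-1}(w(t)+1)$. A maximal subterm of $t$ without a selected leaf makes only internal steps in
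the run, and nothing of it is left in $t''$. Omitting its steps shows that $t|S'\wk{\mu}t''$.

Let $S$ be the union of the sets $S'$ over all pairs. It has the required size. By \eqref{eq:prune}, $t|S$
matches every weak move of $t$ up to $\approx_{i-1}$, and every weak move of $t|S$ is a weak move of $t$. Hence
$t|S\approx_it$.
\end{proof}

\subsection{Bounding the Chains}\label{sec:chains}

A chain of unary nodes above a term $s$ represents $s\cdot u_1\cdots u_n$. We read its guards as the word
$u_1\cdots u_n$, innermost first. Silent guards can be skipped, so long words of them behave as in Simon's
theory of subwords~\cite{Simon75}. A word over a set $B$ is \emph{full} if every element of $B$ occurs in it.

\begin{lemma}\label{lem:arch}
Let $B$ be a set of silent terms, let $x,x'\in B^*$, and let $y$ be a concatenation of $2i$ full words over $B$.
Then $xy\equiv_ix'y$.
\end{lemma}

Put $L=(2k+1)^{|\mathcal S|}(p+1)$.

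\begin{proof}[Proof of Proposition~\ref{prop:small}]
By Lemmas~\ref{lem:width} and~\ref{lem:leaves} and $w(t)\le|t|$, some $\wk{\mu}$-successor of $t$ in the
$\approx_i$-class of $t'$ has at most $\ell=2c_1c_2^{\,k}(|t|+1)$ leaves. Let $t''$ have the least size among such
successors. We may assume $t''\ne\epsilon$. Fix a derivation of $t''$ and consider a maximal chain of new unary
nodes.

Any $p+1$ consecutive nodes of the chain include two with the same label. Replacing the upper subterm by the
lower one deletes some guards and gives a smaller successor with the same leaves. By minimality, such a deletion
never preserves the class of $t''$ modulo $\equiv_k$.

First, fewer than $p+1$ guards follow the $(k+1)$-st non-silent guard of the chain. Otherwise we could delete some
of them and preserve the class, by Lemma~\ref{lem:cong}.

Second, the chain has no $L$ consecutive silent guards. Indeed, take a word of length $(2k+1)^\sigma(p+1)$ with at
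most $\sigma\geq 1$ distinct letters, and split it into $2k+1$ pieces of equal length. Either all pieces contain all
its letters, or some piece has at most $\sigma-1$ distinct letters and we continue with that piece. So $L$
consecutive silent guards would contain a factor $z_0z_1\cdots z_{2k}$ with $|z_0|\geq p+1$, in which all $z_j$ are
full over the same set. By Lemmas~\ref{lem:arch} and~\ref{lem:cong}(1), a deletion inside $z_0$ would preserve the
class.

Thus the chain has fewer than $(k+2)(L+1)$ nodes. There are at most $2\ell$ leaves and binary nodes, and each maximal
chain of new unary nodes lies directly above one of them. There are at most $|t|$ old nodes. Hence
$|t''|\le|t|+2\ell(k+2)(L+1)$, and we can take $c=1+4c_1c_2^{\,k}(k+2)(L+1)$. The logarithm of $c$ is polynomial in the
size of the instance.
\end{proof}

\subsection{The Algorithm}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
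Call a move $t\wk{\mu}t'$ \emph{small} if $|t'|\le c(|t|+1)$. The alternating procedure $\mathrm{Test}(t,q,i)$ accepts
if $i=0$. Otherwise it universally chooses a mode $\mu\neq*$ and either a small move $t\wk{\mu}t'$ or a move
$q\wk{\mu}q'$. It then existentially chooses a move of the same mode on the other side, again small if it is a move of
$t$. It continues with $\mathrm{Test}(t',q',i-1)$, and rejects if there is no answer. By Proposition~\ref{prop:small}
and induction, if $i$ is tame and $t$ is reachable, then $\mathrm{Test}(t,q,i)$ accepts iff $t\approx_iq$.

The algorithm accepts iff both of the following hold.
\begin{enumerate}
\item For every $i\le k$ and every small move $t_0\wk{*}t$, some state $q$ passes $\mathrm{Test}(t,q,i)$.
\item $\mathrm{Test}(t_0,q_0,k)$ accepts.
\end{enumerate}
All terms that occur have size at most $(2c)^{k+1}(|t_0|+1)$, and moves are verified in time polynomial in this bound.
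So the algorithm runs in exponential time with $O(k)$ alternations.

Call a level $i$ \emph{covered} if every reachable term is related by $\approx_i$ to some state. Level $0$ is covered and
tame. If $i-1$ is covered, then $i$ is tame. Indeed the $\approx_i$-class of a reachable $t$ is then determined by the set
of pairs $(\mu,q)$ with $\mu\neq*$ such that $t\wk{\mu}t'\approx_{i-1}q$ for some $t'$, and there are at most $N$ such sets.

If all levels up to $k$ are covered, then they are all tame. Condition 1 holds, and condition 2 says that
$t_0\approx_kq_0$. By Lemma~\ref{lem:jkm} the answer is correct.

Otherwise $t_0\not\approx q_0$. Let $i$ be the least level that is not covered. It is tame, and some reachable term is
related by $\approx_i$ to no state. By Proposition~\ref{prop:small} with $\mu=*$, such a term is reached by a small move.
So condition 1 fails, and the algorithm rejects.
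\end{proof}

\section{Conclusion}\label{sec:concl}

Weak bisimilarity between PA and finite-state systems is $\AEXP$-complete. It is therefore provably harder than the same
problem for BPA or normed BPP, and provably easier than EF model checking on PA, through which it was first decided. The
hardness comes from the interplay of the two operators: a suffix can hide two terms separately without hiding their
parallel composition.

Our upper bound is proved for weak bisimilarity only, and we have not shown a matching one for branching bisimilarity. The
lower bound uses both internal actions and sequential composition. It therefore leaves open the exact complexity of strong
bisimilarity between PA and finite-state systems, and that of weak bisimilarity between unnormed BPP and finite-state
systems.

\appendix
\section{Proofs for Section~\ref{sec:pre}}

\subsection{Proof of Lemma~\ref{lem:cong}}
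Both parts are proved by induction on $i$, and the case $i=0$ is trivial.

(1) A weak move of $s\parallel u$ consists of a weak move of $s$ and one of $u$. Match the first, copy the second, and apply
the induction hypothesis. It ends in $\epsilon$ iff both parts do, which gives the extra condition for $\equiv_i$.

A weak move of $s\cdot u$ either leads to $s'\cdot u$ by a weak move of $s$, or consists of moves $s\wk{\mu_1}\epsilon$ and
$u\wk{\mu_2}u'$. Suppose that $s\equiv_it$. A move of the first kind is matched in $t\cdot u$ by the induction hypothesis. A
move of the second kind is matched with the same result, because $t\wk{\mu_1}\epsilon$. Suppose instead that $u\equiv_iv$. A
move of the first kind is copied in $s\cdot v$, and the results are related by the induction hypothesis. For a move of the
second kind, copy the part of $s$ and match the part of $u$. In both cases moves to $\epsilon$ are matched by moves to
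$\epsilon$.

(2) For $i\ge1$ no weak move of $s$ reaches $\epsilon$. So the weak moves of $s\cdot u$ and $s$ correspond, with results
$s'\cdot u$ and $s'$, where $s'$ cannot reach $\epsilon$ with at most $i-1$ visible steps. The induction hypothesis applies.
\qed

\subsection{Proof of Lemma~\ref{lem:jkm}}
We recall the argument of~\cite{JKM01}. Necessity is clear. On the $k$ states of $\mathcal F$ the chain of approximants is
constant from its first repetition on, so $\approx_{k-1}$ and $\approx_k$ agree there. Relate each reachable $t$ to the states
$q$ with $t\approx_kq$. A weak move of either side has an answer such that the results satisfy $t'\approx_{k-1}q'$. By
assumption $t'\approx_kq''$ for some state $q''$. Then $q'\approx_{k-1}q''$, hence $q'\approx_kq''$ and $t'\approx_kq'$. So the
symmetric closure of the relation is a weak bisimulation. \qed

\section{Proof for Section~\ref{sec:upper}}

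\subsection{Proof of Lemma~\ref{lem:arch}}
We use induction on $i$, and the case $i=0$ is trivial. Write $y=z_1z_2y'$ with $z_1$ and $z_2$ full. By symmetry it suffices
to match a weak move of $xy$ from $x'y$. All letters are silent, so $x'y$ can skip any of them.

Suppose that the move consumes all of $xz_1z_2$. If its visible step is made by a letter $u$ of this prefix, then $x'y$ skips to
an occurrence of $u$ in $z_1$ and runs it to $\epsilon$ in the same way. In any case it then skips to $y'$ and copies the rest of
the move. The two results are identical. This covers all moves to $\epsilon$.

Otherwise the move ends in $v\cdot x_1y'$, where $v$ is what is left of a letter $u'$ of $xz_1z_2$, and $x_1\in B^*$. If an
earlier letter $u$ made the visible step, then $x'y$ first runs an occurrence of $u$ in $z_1$ to $\epsilon$ in the same way. In any
case it then skips to an occurrence of $u'$ in $z_2$ and reduces it to $v$ in the same way. The result is $v\cdot x_2y'$ with
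$x_2\in B^*$. By the induction hypothesis $x_1y'\equiv_{i-1}x_2y'$, and Lemma~\ref{lem:cong}(1) gives
$v\cdot x_1y'\equiv_{i-1}v\cdot x_2y'$. \qed

\end{document}
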